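# Transition densities of semilinear stochastic evolution equations with critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys and Maslowski proved continuity, $L^p$-smoothing and Hilbert–Schmidt properties for the transition densities of a semilinear stochastic evolution equation whose drift is continuous and bounded in the range of the noise. We prove the same conclusions for Borel drifts with relatively compact range in a critical space $\mathcal U$. We assume only that the linear equation is strong Feller and has an invariant measure. For diagonal equations the result is sharp: $\mathcal U$ cannot be enlarged, and compactness is necessary. We also show that $dX=AX\,dt+(-A)^{1/2}\Phi(X)\,dt+dW$ has uniqueness in law for every continuous $\Phi$, answering a question of Priola, but not for every bounded Borel $\Phi$.

## 1. Known and new results

Let $A$ generate a $C_0$-semigroup $(S_t)$ on a real separable Hilbert space $H$. Let $Q=Q^*\ge0$ be bounded and let $W$ be a cylindrical Wiener process. We study
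$$dX_t=(AX_t+F(X_t))\,dt+Q^{1/2}dW_t. \tag{1}$$
Put $Q_t=\int_0^tS_sQS_s^*ds$. Our only assumption on the linear part is
$$\operatorname{tr}Q_\infty<\infty,\qquad \operatorname{im}S_t\subset\operatorname{im}Q_t^{1/2}\quad(t>0). \tag{H}$$
Write $\Gamma_t=Q_t^{-1/2}S_t$, $\mu_t^x=N(S_tx,Q_t)$ and $\nu=N(0,Q_\infty)$. Let $R_t\phi(x)=\int\phi\,d\mu_t^x$ be the Ornstein–Uhlenbeck (OU) semigroup. Set
$$S_0(t)=Q_\infty^{-1/2}S_tQ_\infty^{1/2},\qquad q_*(p,t)=1+\frac{p-1}{\|S_0(t)\|^2},\qquad p'=\frac p{p-1}.$$
We denote the transition semigroup of (1) by $P_t$, and write $P_t(x,dy)=d_t(x,y)\nu(dy)$.

### 1.1 Previous results

Goldys and Maslowski [GM, Theorems 4.5–4.7] assume (H) and $F=Q^{1/2}G$ with $G$ bounded and continuous. In infinite dimensions they also assume
$$\int_0^1t^{-\alpha}\|S_tQ^{1/2}\|_{HS}^2dt<\infty,\qquad \|\Gamma_t\|\le ct^{-\beta}\ \text{ for small }t, \tag{2}$$
for some $\alpha\in(0,1)$ and $\beta<(1+\alpha)/2$. They prove, for every $T>0$:

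* **(D1)** The map $x\mapsto d_T(x,y)$ is continuous for $\nu$-a.e. $y$.
* **(D2)** $P_T(L^p(\nu))\subset C(H)$ for every $p>1$.
* **(D3)** For $p>1$ and $0<q<q_*(p,T)$,
$$\|P_T\|_{p,q}:=\Big(\int\|d_T(x,\cdot)\|_{L^{p'}(\nu)}^q\,\nu(dx)\Big)^{1/q}<\infty .$$

In particular $P_T$ is Hilbert–Schmidt on $L^2(\nu)$. The case $F=0$ is in [CG96]. Three other lines of work are relevant.

*Drifts with values in $H$.* If $\int_0^1\|\Gamma_t\|dt<\infty$, then (1) is well posed and strong Feller for every bounded Borel $F:H\to H$ (Kunze [Ku], extending [CG95]). Fuhrman [Fu], Chojnowska-Michalik [Ch] and Wang [Wa] obtain regularity or hyperboundedness for classes of unbounded $H$-valued drifts. We do not pursue growth of the drift, except in Theorem 4.

*Time-shifted Girsanov transforms.* The method of Mattingly and Suidan [MS], developed in [MRS, CHT], proves equivalence of fixed-time laws for various SPDEs whose path laws are singular. It needs the shifted drift to have finite energy at the given time. This bound can fail for the drifts considered here.

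*The critical equation.* For $A$ self-adjoint and negative definite, with $A^{-1}$ of trace class, consider
$$dX_t=AX_t\,dt+(-A)^{1/2}\Phi(X_t)\,dt+dW_t. \tag{3}$$
The $L^p(\nu)$ gradient estimates for its linear part are in [CG01]. Da Prato [DP] proved uniqueness in law for $\Phi$ of small Hölder norm. Priola [P21] stated it for continuous $\Phi$ of linear growth, but the underlying $L^\infty$ gradient estimate fails [DoP]. The correction [P23] proves uniqueness for locally Hölder $\Phi$ and leaves the continuous case open.

### 1.2 The critical space

To include drifts outside $H$, we identify a vector with its orbit. An *orbit* $b$ is a family $(S_tb)_{t>0}$ in $H$ satisfying $S_{t+s}b=S_t(S_sb)$. Let $\mathcal U$ be the space of orbits for which
$$\|b\|_\tau^2:=\int_0^\tau t\,|Q_t^{-1/2}S_tb|^2\,dt$$
is finite for one, equivalently every, $\tau>0$. We give it the norm $\|\cdot\|_1$.

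We consider drifts
$$F=Q^{1/2}G+B,\qquad G:H\to H,\quad B:H\to\mathcal U\quad\text{bounded and Borel}. \tag{4}$$
Formally, $F=(G,B)$ takes values in $\mathcal V=H\oplus\mathcal U$, where
$$S_t(g,b)=S_tQ^{1/2}g+S_tb,\qquad \|(g,b)\|_\tau^2=\tau|g|^2+\|b\|_\tau^2.$$
Define
$$\kappa(F)=\lim_{\tau\downarrow0}\ \sup_x\|F(x)\|_\tau .$$
By Dini's theorem, $\kappa(F)=0$ whenever $B$ has relatively compact range in $\mathcal U$.

A *controlled process* with drift $f$ is a progressive process such that, almost surely for each $t$,
$$X_t=Z_t+\int_0^tS_{t-s}f_s\,ds,\qquad Z_t=S_tX_0+\int_0^tS_{t-s}Q^{1/2}dW_s.$$
Here $f$ is bounded, progressive and $\mathcal V$-valued. A *solution* of (1) is a controlled process, on some stochastic basis, with $f_s=F(X_s)$. *Well-posedness* means existence, and uniqueness of finite-dimensional distributions, for every initial law.

### 1.3 New results

**Theorem 1.** *Assume (H), (4) and $\kappa(F)=0$. Then (1) is well posed and (D1)–(D3) hold for every $T>0$. The density can be chosen strictly positive, and $x\mapsto d_T(x,\cdot)$ is continuous into every $L^r(\nu)$, $r<\infty$. On $L^2(\nu)$, $P_T$ belongs to every Schatten class.*

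The case $B=0$ is the theorem of [GM] without (2) and without continuity of $G$. Theorem 1 also covers every bounded Borel $F:H\to H$ if $\int_0^1t\|\Gamma_t\|^2dt<\infty$. This condition follows from $\int_0^1\|\Gamma_t\|dt<\infty$, since $\|\Gamma_t\|$ is nonincreasing.

**Theorem 2.** *Assume (H) and (4).*

*(a) A solution exists for every initial law.*

*(b) If $\kappa(F)<1/100$, then (1) is well posed and defines a Markov semigroup. For $T>0$, every $P_T(x,\cdot)$ is equivalent to $\nu$, and $x\mapsto P_T(x,\cdot)$ is uniformly continuous in total variation.*

*(c) Let $p>1$, $T_0>0$ and $0<q<q_*(p,T_0)$. There is $\varepsilon>0$ such that, if $\kappa(F)<\varepsilon$ and $T\ge T_0$, then $\|P_T\|_{p,q}<\infty$ and $x\mapsto d_T(x,\cdot)$ is continuous into $L^{p'}(\nu)$.*

The *diagonal case* means that $\dim H=\infty$, (H) holds, and $Ae_n=-\lambda_ne_n$, $Qe_n=q_ne_n$ in an orthonormal basis. Then $\mathcal U=(-A)^{1/2}Q^{1/2}H$, whereas [GM] requires values in $Q^{1/2}H$.

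**Theorem 3 (sharpness).** *Consider the diagonal case, with $G=0$.*

*(a) Let $b\notin\mathcal U$ be an orbit with $\int_0^1|S_tb|dt<\infty$. For the constant drift $b$, every $P_T(x,\cdot)$ is singular to $\nu$.*

*(b) Let $K\subset\mathcal U$ be closed, bounded, convex and symmetric. The conclusions of Theorem 1 hold for all Borel $B:H\to K$ if and only if $K$ is compact. If $K$ is not compact, there are a Borel $B:H\to K$ of arbitrarily small supremum norm and a number $p_0>1$ such that $P_T$ is unbounded on $L^p(\nu)$ for all $T>0$ and $1\le p<p_0$.*

*(c) There is a bounded Borel $B:H\to\mathcal U$ for which uniqueness in law from $X_0=0$ fails.*

**Theorem 4.** *For every continuous $\Phi:H\to H$ and every starting point, any two solutions of (3) with continuous paths have the same law. Their law at each positive time is absolutely continuous with respect to $\nu$. If $\dim H=\infty$, uniqueness fails for some bounded Borel $\Phi$.*

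The main step is to average the time shift of [MS] over the terminal time. Its energy may be infinite at a given time, but it is exponentially integrable as a function of that time. The resulting estimate plays the role of Krylov's estimate [Kr], and we use it as in the finite-dimensional theories of [Kr, SV].

## 2. Preliminaries

**Controls.** Define $L_tv=\int_0^tS_{t-s}Q^{1/2}v_s\,ds$ on $L^2(0,t;H)$. Since $L_tL_t^*=Q_t$, we have $\operatorname{im}L_t=\operatorname{im}Q_t^{1/2}$, and $|Q_t^{-1/2}y|$ is the least norm of a solution of $L_tv=y$ [DZ, Appendix B].

For $b\in\mathcal U$ write $\Gamma_tb=Q_t^{-1/2}S_tb$. Extending controls by zero shows that $|\Gamma_tb|$ is nonincreasing in $t$. Since also $\|Q_t\|\le C_Tt$ for $t\le T$,
$$t|\Gamma_tb|\le\sqrt2\,\|b\|_t,\qquad |S_tu|\le C_Tt^{-1/2}\|u\|_1\quad(u\in\mathcal V). \tag{5}$$
Thus the norms $\|\cdot\|_\tau$ are equivalent and $\mathcal U$ is complete. It is separable because it embeds isometrically in $L^2((0,1),t\,dt;H)$.

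The operators $S_t=Q_t^{1/2}\Gamma_t$ are compact on $H$. If $y_t=\int_0^tS_{t-s}f_sds$ and $\|f_s\|_1\le M$, then (5) gives $y_{t+\epsilon}=S_\epsilon y_t+O(\sqrt\epsilon)$, uniformly on $[0,T]$. Hence the values of all these functions lie in one compact set, and the functions are equicontinuous. They therefore form a relatively compact subset of $C([0,T];H)$.

**Gaussian densities** (cf. [CG96]). Each $Q_t$ is injective: $Q_t\xi=0$ and (H) imply $S_s^*\xi=0$ for $0<s\le t$. So $\mu_t^x$ and $\nu$ have full support.

From $Q_\infty=Q_t+S_tQ_\infty S_t^*$ and $S_t=Q_t^{1/2}\Gamma_t$ we get $Q_t\le Q_\infty\le c(t)Q_t$. Consequently $\Theta_t=Q_\infty^{-1/2}S_t$ is bounded, $C_t=S_0(t)S_0(t)^*$ is of trace class, and
$$Q_t=Q_\infty^{1/2}(I-C_t)Q_\infty^{1/2},\qquad\|C_t\|<1.$$
In particular $q_*(p,t)>p$, and $q_*$ is nondecreasing in $t$.

Use standard Gaussian coordinates for $\nu$ that diagonalize $C_t$. Then $\mu_t^x=\bigotimes_jN(m_j,1-c_j)$, where $c_j$ are the eigenvalues of $C_t$ and $m_j$ are the coordinates of $\Theta_tx$. The density of $N(m,1-c)$ with respect to $N(0,1)$ has $L^{p'}$-norm
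$$(1-c)^{-1/(2p)}\Big(1+\frac c{p-1}\Big)^{-1/(2p')}\exp\frac{m^2}{2(p-1+c)}.$$
Thus $\mu_t^x\sim\nu$ by Kakutani's theorem, and
$$N_p(t,x):=\Big\|\frac{d\mu_t^x}{d\nu}\Big\|_{L^{p'}(\nu)}=c_{p,t}\exp\Big(\tfrac12\big\langle(p-1+C_t)^{-1}\Theta_tx,\Theta_tx\big\rangle\Big).$$
Under $\nu$, $\Theta_tx$ has law $N(0,C_t)$. Hence
$$N_p(t,\cdot)\in L^q(\nu)\iff q<q_*(p,t). \tag{6}$$
So the range in (D3) is optimal already for $F=0$. Finally, $R_t$ is a strongly continuous contraction semigroup on $L^p(\nu)$ for $1\le p<\infty$. Therefore $N_p(t,x)$ is nonincreasing in $t$.

## 3. A time-averaged density estimate

For $r>0$, let $\ell(r)$ be the integer power of $2$ in $(r/4,r/2]$. For a measurable path $f=(g,b)$ in $\mathcal V$, define
$$\mathcal E_t(f)=2\int_0^t|g_s|^2ds+2\int_0^t(t-s)\,|\Gamma_{\ell(t-s)}b_s|^2ds.$$

**Lemma 5.** *Fix $t>0$. If $f$ is bounded and progressive and $\mathcal E_t(f)<\infty$ a.s., there is a progressive $H$-valued process $v$ on $[0,t]$ such that*
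$$L_tv=\int_0^tS_{t-s}f_s\,ds,\qquad\int_0^t|v_s|^2ds\le\mathcal E_t(f).$$

*Proof.* Let $V_\ell b$ be the least-norm solution of $L_\ell v=S_\ell b$. The map $V_\ell$ is bounded and linear on $\mathcal U$, and $\|V_\ell b\|_{L^2}=|\Gamma_\ell b|$. For $s<t$ put
$$w^s(r)=(V_{\ell(t-s)}b_s)(r-s),$$
extended by zero. Only countably many operators $V_\ell$ occur, so there is a jointly measurable version. The function $w^s$ is supported in $[s,(s+t)/2]$, and $L_tw^s=S_{t-s}b_s$.

For fixed $r$, only $s\in[2r-t,r]$ contribute. This interval has length $t-r\le t-s$, so
$$\Big(\int_0^t|w^s(r)|\,ds\Big)^2\le\int_0^t(t-s)|w^s(r)|^2ds.$$
Set $w(r)=\int_0^tw^s(r)ds$ and $v=g+w$. Integration in $r$ gives the energy bound, and Fubini's theorem gives the identity. The restriction of $w$ to $[0,r]$ depends only on $b|_{[0,r]}$. Hence its primitive is adapted, and $w$ has a progressive version. ∎

**Lemma 6.** *For every measurable $f$, every $\tau>0$ and every integer $n\ge1$,*
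$$\|\mathcal E_\cdot(f)\|_{L^n(0,\tau)}\le100\,n\,\big\|\,\|f_\cdot\|_\tau^2\,\big\|_{L^n(0,\tau)}. \tag{7}$$
*If $\|f_s\|_\tau\le m$ for all $s$, $\lambda>0$ and $300\lambda m^2<1$, then for every $T$,*
$$\frac1\tau\int_0^\tau e^{\lambda\mathcal E_t(f)}dt\le\frac1{1-300\lambda m^2},\qquad\int_0^Te^{\lambda\mathcal E_t(f)}dt\le C(\lambda,m,\tau,T). \tag{8}$$

*Proof.* To prove (7), set $f=0$ outside $[0,\tau]$. For $t\le\tau$, summing over dyadic $\ell\le\tau$,
$$\mathcal E_t(f)\le\frac1\tau\int_{t-\tau}^t2\tau|g_s|^2ds+\sum_\ell\frac1{4\ell}\int_{t-4\ell}^t32\ell^2|\Gamma_\ell b_s|^2ds.$$
By monotonicity, $\ell^2|\Gamma_\ell b|^2\le\frac83\int_{\ell/2}^\ell r|\Gamma_rb|^2dr$. Thus
$$2\tau|g_s|^2+\sum_\ell32\ell^2|\Gamma_\ell b_s|^2\le100\|f_s\|_\tau^2.$$
For $\psi\ge0$ supported in $[0,\tau]$, Fubini's theorem now gives
$$\int_0^\tau\mathcal E_t(f)\psi(t)\,dt\le100\int_0^\tau\|f_s\|_\tau^2\,\psi^*(s)\,ds,\qquad\psi^*(s)=\sup_{r>0}\frac1r\int_s^{s+r}\psi.$$
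The one-sided Hardy–Littlewood inequality states that $\|\psi^*\|_{n'}\le n\|\psi\|_{n'}$. Duality gives (7), as in the classical proof of the dual Doob inequality.

Expanding the exponential and using $n^n\le e^nn!$ gives the first bound in (8). For $a\ge0$ and $t\in[a+\tau/2,a+\tau]$ with $t\le T$, (5) gives
$$\mathcal E_t(f)\le\mathcal E_{t-a}(f_{a+\cdot})+C(m,\tau,T).$$
Finitely many such intervals cover $[\tau,T]$, which proves the second bound. ∎

**Proposition 7.** *Let $X$ be a controlled process with $\|f_s\|_\tau\le m$, and let $\mu_t$ be the law of $Z_t$. For a.e. $t$, the law of $X_t$ is $h_t\mu_t$ for some density $h_t$. If $r>1$ and $\gamma:=300(r-1)(2r-1)m^2<1$, then*
$$\frac1\tau\int_0^\tau\|h_t\|_{L^r(\mu_t)}^rdt\le\frac1{1-\gamma},\qquad\int_0^T\|h_t\|_{L^r(\mu_t)}^rdt\le C(r,m,\tau,T). \tag{9}$$

The constants do not depend on the initial law, and some $r>1$ is admissible for every $m$. Densities are always chosen jointly measurable in their parameters.

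*Proof.* By (7), $\mathcal E_t(f)<\infty$ a.s. for a.e. $t$. Fix such a $t$ and take $v$ from Lemma 5. Then
$$X_t=S_tX_0+\int_0^tS_{t-s}Q^{1/2}(dW_s+v_sds).$$
Put $I=\int_0^t\langle v,dW\rangle$, $V=\int_0^t|v|^2ds$ and $\Lambda=e^{-I-V/2}>0$. Stop $v$ when its energy reaches $n$, apply Girsanov's theorem, restrict to $\{V<n\}$, and let $n\to\infty$. This gives
$$\mathbb E[\Lambda\,\phi(X_t)]\le\int\phi\,d\mu_t\qquad(\phi\ge0).$$
So $h_t$ exists. Hölder's inequality and duality give $\|h_t\|_r^r\le\mathbb E\Lambda^{-a}$, where $a=r-1$. By Cauchy–Schwarz and the exponential supermartingale inequality,
$$\mathbb E\Lambda^{-a}\le\big(\mathbb Ee^{2aI-2a^2V}\big)^{1/2}\big(\mathbb Ee^{(2a^2+a)V}\big)^{1/2}\le\mathbb Ee^{(r-1)(2r-1)\mathcal E_t(f)}.$$
Integrate in $t$ and apply (8) pathwise. ∎

For $m=1/100$ and $r=2$ we have $\gamma=0.09$. Therefore
$$\frac1\tau\int_0^\tau\|h_t-1\|_{L^2(\mu_t)}^2dt\le\frac1{10}. \tag{10}$$

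## 4. Existence and uniqueness

**Lemma 8.** *Let $F_n,F:H\to\mathcal V$ be uniformly bounded Borel maps with $F_n\to F$ $\nu$-a.e. Let $X^n$ be solutions for $F_n$ with a common initial law. There is a solution $X$ for $F$ such that, along a subsequence, $X_t^n\to X_t$ in law for every $t\ge0$.*

*Proof.* Regard $W^n$ as a sequence of real Brownian motions, and let $Y_t^n=\int_0^tS_{t-s}F_n(X_s^n)ds$. The law of $(X_0^n,W^n)$ is independent of $n$. By Section 2, $(Y^n)$ is tight in $C(\mathbb R_+;H)$. Pass to a limit in law $(X_0,W,Y)$. Independence of future increments from the past is preserved, so $W$ is a Wiener process for the filtration generated by this triple.

Define $Z$ from $(X_0,W)$ and put $X=Z+Y$. Both $Z_t$ and $Z|_{[0,t]}\in L^2(0,t;H)$ are fixed Borel functions of $(X_0,W)$. Since the law of that pair is fixed, Lusin's theorem shows that these variables can be included in the joint convergence. In particular $X_t^n\to X_t$ in law.

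Fix $t$ and let $\bar\mu=\int_0^t\mu_sds$, so that $\bar\mu\ll\nu$. For some $r>1$, (9) gives
$$\int_0^t\mathbb E\psi(X_s^n)\,ds\le C\|\psi\|_{L^{r'}(\bar\mu)}\qquad(\psi\ge0).$$
This passes to $X$ for bounded continuous $\psi$, and hence for Borel $\psi$. For bounded continuous $\widehat F:H\to\mathcal V$, (5) and Hölder's inequality give
$$\mathbb E\Big|Y_t^n-\int_0^tS_{t-s}\widehat F(X_s^n)ds\Big|\le C\|F_n-\widehat F\|_{L^{3r'}(\bar\mu;\mathcal V)}.$$
Let $n\to\infty$, and then use the same occupation estimate for $X$. We obtain
$$\mathbb E\Big|Y_t-\int_0^tS_{t-s}F(X_s)ds\Big|\le2C\|F-\widehat F\|_{L^{3r'}(\bar\mu;\mathcal V)}.$$
The right side can be made arbitrarily small. ∎

**Proof of Theorem 2(a).** Choose uniformly bounded Lipschitz maps $F_n\to F$ $\nu$-a.e. By (5), pathwise Picard iteration solves the equation for $F_n$. Apply Lemma 8. ∎

The next lemma allows more than solutions of (1), because Section 6 needs this generality.

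**Lemma 9.** *Let $X,X'$ be controlled processes with the same initial law and with drifts $f,f'$. Suppose that $f,f',F$ are bounded by $1/100$ in $\|\cdot\|_\tau$, and that for all $s$,*
$$\mathbb E[f_s\mid X_s]=F(X_s),\qquad\mathbb E[f'_s\mid X'_s]=F(X'_s).$$
*Then $X_t$ and $X'_t$ have the same law for every $t$.*

*Proof.* Let $\phi$ be a real trigonometric polynomial on $H$. Then
$$\begin{aligned}\phi(X_t)=R_t\phi(X_0)&+\int_0^t\langle S_{t-s}f_s,R_{t-s}D\phi(X_s)\rangle ds\\&+\int_0^t\langle Q^{1/2}S_{t-s}^*R_{t-s}D\phi(X_s),dW_s\rangle.\end{aligned} \tag{11}$$
Indeed, for $\phi=e^{i\langle\xi,\cdot\rangle}$ this is the scalar Itô formula for
$$s\mapsto\exp\big(i\langle\xi,S_{t-s}X_s\rangle-\tfrac12\langle Q_{t-s}\xi,\xi\rangle\big).$$

Put $k_t=h_t-h'_t$. By (10), $\Delta:=\int_0^\tau\|k_t\|_{L^2(\mu_t)}^2dt$ is finite. Let $\widetilde f_s=k_s(Z_s)F(Z_s)$. Then $\mathbb E\|\widetilde f_s\|_1$ is bounded in $s$, and (7) with $n=1$ gives
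$$\int_0^\tau\mathbb E\,\mathcal E_t(\widetilde f)\,dt\le\Delta/100. \tag{12}$$
Fix $t\le\tau$ for which $k_t\in L^2(\mu_t)$ and $\mathbb E\mathcal E_t(\widetilde f)<\infty$. Subtract the expectations of (11) for $X$ and $X'$, and use the Markov property of $Z$. This gives
$$\int\phi k_t\,d\mu_t=\mathbb E\Big\langle\int_0^tS_{t-s}\widetilde f_s\,ds,\ D\phi(Z_t)\Big\rangle. \tag{13}$$

Apply Lemma 5 to $\widetilde f_s\mathbf1_{\{|k_s(Z_s)|\le N\}}$, whose energy is at most $\mathcal E_t(\widetilde f)$. For the resulting $v$, formula (11) for $Z$ and Itô's isometry give
$$\mathbb E\langle L_tv,D\phi(Z_t)\rangle=\mathbb E\Big[\phi(Z_t)\int_0^t\langle v,dW\rangle\Big]\le\|\phi\|_{L^2(\mu_t)}\big(\mathbb E\mathcal E_t(\widetilde f)\big)^{1/2}.$$
As $N\to\infty$, the left side tends to (13), by (5) and dominated convergence. Trigonometric polynomials are dense in $L^2(\mu_t)$, so
$$\|k_t\|_{L^2(\mu_t)}^2\le\mathbb E\mathcal E_t(\widetilde f).$$
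Now (12) gives $\Delta\le\Delta/100$, so $\Delta=0$.

Controlled processes are continuous in probability, so the laws agree throughout $[0,\tau]$. Restart at $\tau,2\tau,\dots$ ∎

**Proof of Theorem 2(b).** Throughout, $\tau$ is small enough that $\sup_x\|F(x)\|_\tau\le1/100$.

*Markov property.* By Lemma 9, the law $P_t(x,\cdot)$ of a solution from $x$ is well defined. Let $P_t^n$ be the kernels of the Lipschitz approximations. Lemmas 8 and 9 give $P_t^n(x,\cdot)\to P_t(x,\cdot)$ weakly, so $P_t$ is a Borel kernel. They also show that any solution with initial law $\pi$ has time-$t$ law $\lim_n\pi P_t^n=\pi P_t$.

Apply this to $X_{s+\cdot}$ under $\mathbb P(\cdot\mid E)$, where $E\in\mathcal F_s$ has positive probability. We obtain $\mathbb E[\phi(X_{s+t})\mid\mathcal F_s]=P_t\phi(X_s)$. This proves the Markov property and well-posedness.

*Continuity.* Normalize total variation distance to be at most $1$. Put
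$$\omega(T,\delta)=\sup_{|x-x'|\le\delta}\|P_T(x,\cdot)-P_T(x',\cdot)\|_{TV}.$$
This is nonincreasing in $T$. Fix $0<T'<T$ and $\delta,\eta>0$. By (5) we may choose $\tau<T-T'$ so that
$$\mathbb P(|X_t^x-S_tx|>\delta/3)\le\eta\qquad(x\in H,\ t\le\tau).$$
For any $x,x'$, (10) provides $t\in[\tau/2,\tau]$ with $\|h_t^x-1\|_2^2+\|h_t^{x'}-1\|_2^2\le0.4$. Hence
$$\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}\le\tfrac12\sqrt{0.8}+|\Gamma_{\tau/2}(x-x')|.$$
If $|x-x'|$ is small enough, this is at most $1/2$, and also $|S_t(x-x')|\le\delta/3$. In a maximal coupling of these two laws, the variables then differ with probability at most $1/2$. They are more than $\delta$ apart with probability at most $2\eta$. Therefore
$$\omega(T,0+)\le\tfrac12\omega(T',\delta)+2\eta.$$
It follows that $\omega(T,0+)\le\frac12\omega(T',0+)$ whenever $0<T'<T$. Iterating through arbitrarily many intermediate times gives $\omega(T,0+)=0$.

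*Equivalence.* Suppose $\nu(E)=0$. Proposition 7 and Fubini's theorem give $t<T$ with $P_t(\cdot,E)=0$ $\nu$-a.e. By continuity this holds everywhere, so $P_T(\cdot,E)=0$.

For the converse, note first that each $P_t(x,\cdot)$ has full support. Indeed, given $\epsilon>0$, (5) gives $|X_s-Z_s|<\epsilon$ for small $s$. So every ball of radius $2\epsilon$ has positive $P_s(z,\cdot)$-measure for every $z$, and the Markov property applies.

If $P_T(x,E)=0$, full support and continuity give $P_t(\cdot,E)\equiv0$ for $0<t<T$. Then $R_t\mathbf1_E(z)\le\|h_t^z-1\|_2^2$, so (10) yields $\tau^{-1}\int_0^\tau R_t\mathbf1_E\,dt\le1/10$ for all small $\tau$. Letting $\tau\downarrow0$ in $L^1(\nu)$ gives $\mathbf1_E\le1/10$ a.e. Thus $\nu(E)=0$. ∎

## 5. Estimates at a fixed time

The Markov property removes the exceptional times in Proposition 7.

**Proposition 10.** *Let $\kappa(F)<1/100$, $r>3$ and $300(r-1)(2r-1)\kappa(F)^2<1$. Put $\theta=r/(r-3)$. For every $T>0$ there is $C$ such that*
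$$P_T\phi(x)\le C\,N_2(T/2,x)^{2/r}\,\big(R_T(\phi^\theta)(x)\big)^{1/\theta}\qquad(x\in H,\ \phi\ge0). \tag{14}$$

*Proof.* Let $a(t,x)=\|h_t^x\|_{L^r(\mu_t^x)}$. By (9), $\sup_x\int_0^Ta(t,x)^rdt<\infty$. For each $x$ we can therefore choose $t\in(T/2,T)$ with
$$a(t,x)^r+\int a(T-t,z)^r\,\nu(dz)\le C,$$
where $C$ does not depend on $x$.

Since $r'\le\theta$, we have $P_{T-t}\phi\le a(T-t,\cdot)(R_{T-t}\phi^\theta)^{1/\theta}$. Since $1/r'=2/r+1/\theta$,
$$\begin{aligned}P_T\phi(x)&\le a(t,x)\,\|P_{T-t}\phi\|_{L^{r'}(\mu_t^x)}\\&\le a(t,x)\,\|a(T-t,\cdot)\|_{L^{r/2}(\mu_t^x)}\,(R_T\phi^\theta(x))^{1/\theta}.\end{aligned}$$
Finally, Cauchy–Schwarz gives $\int a(T-t,z)^{r/2}\mu_t^x(dz)\le C^{1/2}N_2(T/2,x)$. ∎

**Proof of Theorem 2(c).** Choose $p_1\in(1,p)$ with $q<q_*(p_1,T_0)$. Take $r$ so large that
$$\theta<p_1,\qquad\frac1r+\frac1{q_*(p_1/\theta,T_0)}<\frac1q.$$
Choose $\varepsilon$ so that Proposition 10 applies whenever $\kappa(F)<\varepsilon$. By (14) and duality,
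$$\|d_T(x,\cdot)\|_{L^{p_1'}(\nu)}\le C\,N_2(T/2,x)^{2/r}\,N_{p_1/\theta}(T,x)^{1/\theta}.$$
By (6), the first factor belongs to $L^r(\nu)$. For $T\ge T_0$, the second belongs to $L^s(\nu)$ for every $s<q_*(p_1/\theta,T_0)$. Their product is thus in $L^q(\nu)$. Since $p'<p_1'$, this gives $\|P_T\|_{p,q}<\infty$.

The same bound is locally uniform in $x$. Interpolating with the $L^1$-continuity from Theorem 2(b) gives continuity in $L^{p'}(\nu)$. ∎

**Proof of Theorem 1.** Theorem 2 gives well-posedness, continuity into every $L^r(\nu)$, (D2) and (D3). In particular $d_{T/2}\in L^2(\nu\otimes\nu)$. By equivalence, $0<\|d_{T/2}(\cdot,y)\|_{L^2(\nu)}<\infty$ for a.e. $y$. For these $y$ define
$$d_T(x,y)=P_{T/2}\big[d_{T/2}(\cdot,y)\big](x),$$
and put $d_T(x,y)=1$ for the others. By the Chapman–Kolmogorov equation this is a density of $P_T(x,\cdot)$ for every $x$. It is continuous in $x$ by (D2), and strictly positive by equivalence.

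Finally, $P_T=(P_{T/n})^n$ is a product of $n$ Hilbert–Schmidt operators. It therefore lies in the Schatten class of order $2/n$ for every $n$. ∎

## 6. Sharpness: proof of Theorem 3

In the diagonal case, (H) implies $q_n>0$, $\lambda_n>0$ and $\lambda_n\to\infty$. An orbit has the form $S_tb=\sum_ne^{-\lambda_nt}b_ne_n$, and
$$\|b\|_\tau^2=\sum_n\frac{b_n^2}{2q_n\lambda_n}\int_0^{2\lambda_n\tau}\frac{s\,ds}{e^s-1}. \tag{15}$$
Put $\sigma_n^2=q_n/(2\lambda_n)$ and $(Jb)_n=b_n/(\lambda_n\sigma_n)$. By (15), $J:\mathcal U\to\ell^2$ is an isomorphism.

The coordinates $z_n=\langle x,e_n\rangle/\sigma_n$ are independent standard Gaussians under $\nu$. With $u=JB$, equation (1) becomes
$$dz_n=\lambda_n(-z_n+u_n)\,dt+\sqrt{2\lambda_n}\,dW^n. \tag{16}$$

### 6.1 Part (a)

In these coordinates, a constant drift $b$ translates $\mu_T^x\sim\nu$ by $\big((1-e^{-\lambda_nT})(Jb)_n\big)_n$. If $b\notin\mathcal U$, this sequence is not in $\ell^2$. The Cameron–Martin theorem gives singularity. ∎

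### 6.2 Part (b)

For compact $K$, apply Theorem 1. Suppose $K$ is not compact. Replace it by a small multiple, which is contained in $K$. We may then assume that $\sup_K\|b\|_1<1/100$, and that Theorem 2(c) applies with $p=q=2$ and $T_0=1$.

Let $M=\sup_{w\in JK}|w|$. There is a sequence in $JK$ that converges weakly but has no norm-convergent subsequence. Subtract its limit and divide by two. After discarding finitely many terms, we obtain
$$w_j\in JK,\qquad w_j\rightharpoonup0,\qquad|w_j|\ge a>0.$$

**Step 1: a bounded periodic forcing with a large response.** On $L^2(\mathbb T;\ell^2)$, where $\mathbb T=\mathbb R/\mathbb Z$, define the contraction
$$(\mathcal Au)_n(t)=\int_0^\infty\lambda_ne^{-\lambda_ns}u_n(t-s)\,ds.$$
Write $\operatorname{av}_E$ for the average over $E$. We use two facts.

1. For fixed $\chi\in L^2(\mathbb T)$, $\mathcal A(\chi w_j)-\chi w_j\to0$ in norm. Indeed, the kernels form an approximate identity as $n\to\infty$, and each coordinate of $w_j$ tends to zero.
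2. For fixed $w\in\ell^2$, the map $\chi\mapsto\mathcal A(\chi w)$ is compact. Indeed, convolution on $\mathbb T$ with an integrable kernel is compact, and $w$ can be approximated by finitely supported vectors.

We construct decreasing finite unions of intervals $E_k$ with $|E_k|=2^{-k}$, and functions $u^k:\mathbb T\to JK$ vanishing on $E_k$, such that
$$|\operatorname{av}_{E_k}\mathcal Au^k|^2\ge ka^2/5.$$
Start with $E_0=\mathbb T$ and $u^0=0$. Given $E_k$ and $u^k$, fact 1 and weak convergence give
$$\liminf_j\big|\operatorname{av}_{E_k}\mathcal A(u^k+\tfrac12\mathbf1_{E_k}w_j)\big|^2\ge ka^2/5+a^2/4.$$
Choose $w=w_j$ for which the squared norm exceeds $(k+1)a^2/5$.

Split each interval of $E_k$ into $2N$ equal pieces. Let $E'$ be the union of the odd pieces and $E''$ that of the even pieces. As $N\to\infty$, both indicators converge weakly to $\frac12\mathbf1_{E_k}$. By fact 2,
$$\operatorname{av}_{E''}\mathcal A(u^k+\mathbf1_{E'}w)\rightharpoonup\operatorname{av}_{E_k}\mathcal A(u^k+\tfrac12\mathbf1_{E_k}w).$$
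For large $N$ we can therefore take $E_{k+1}=E''$ and $u^{k+1}=u^k+\mathbf1_{E'}w$.

Let $u=\lim_ku^k$, which takes values in $JK$, and put $m=\mathcal Au$. The function $u-u^k$ is supported in $E_k$ and bounded by $M$. Since $\mathcal A$ is a contraction, $|\operatorname{av}_{E_k}\mathcal A(u-u^k)|\le M$. Hence
$$|\operatorname{av}_{E_k}m|\ge a\sqrt{k/5}-M. \tag{17}$$

**Step 2: an autonomous drift.** We use Markovian projection, as in [Gy]. Put $b_t=J^{-1}u(t)$ and $y(t)=\int_0^\infty S_sb_{t-s}ds\in H$. The normalized coordinates of $y(t)$ are $m(t)$.

Let $\xi$ be a stationary OU process and let $\vartheta$ be an independent uniform point of $\mathbb T$, included in $\mathcal F_0$. Then
$$X_t=\xi_t+y(\vartheta+t)$$
is a controlled process with drift $b_{\vartheta+t}$. The joint law of $(b_{\vartheta+t},X_t)$ does not depend on $t$. Since $m(t)\in\ell^2$ a.e., the law of $X_t$ has the form $\rho\nu$.

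Define $B(x)=\mathbb E[b_\vartheta\mid X_0=x]\in K$. By Lemma 9, $\rho\nu$ is invariant for the semigroup with drift $B$.

For finitely supported $w$, Hölder's inequality gives
$$e^{|w|^2/2}\int_{\mathbb T}e^{\langle w,m(t)\rangle}dt=\int e^{\langle w,z\rangle}\rho\,d\nu\le\|\rho\|_{p'}\,e^{p|w|^2/2}.$$
Restrict the first integral to $E_k$, apply Jensen's inequality, and optimize in $w$. We obtain
$$\|\rho\|_{p'}\ge2^{-k}\exp\frac{|\operatorname{av}_{E_k}m|^2}{2(p-1)}.$$
Fix $p_0\in(1,2)$ with $p_0-1<a^2/(10\log2)$. Letting $k\to\infty$ and using (17) shows that $\rho\notin L^{p_0'}(\nu)$.

**Step 3: unboundedness.** Suppose $P_T$ is bounded on $L^p(\nu)$ for some $1\le p<p_0$. Choose $n$ with $nT\ge1$. Then $P_{nT}$ is bounded on $L^p$ and compact on $L^2$. By Krasnosel'skii's interpolation theorem [Ks], such an operator is compact on every $L^s$ with $p<s<2$, and so on $L^{p_0}$.

Since $P_{nT}1=1$, the Fredholm alternative gives a nonzero $\psi\in L^{p_0'}$ with $P_{nT}^*\psi=\psi$. Put $c=\int\psi\,d\nu$. The signed measure $(\psi-c\rho)\nu$ is invariant for $P_{nT}$ and has mass zero. Its positive and negative parts are invariant, mutually singular and of equal mass. Every nonzero finite invariant measure is equivalent to $\nu$, so both parts vanish. Hence $\psi=c\rho$ with $c\ne0$, contradicting Step 2. ∎

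### 6.3 Part (c)

We use repeated averaging, in the spirit of Nadirashvili's counterexample for measurable diffusion coefficients [Na]. Each coordinate passes its bias to a much slower one.

Put $\beta(y)=\operatorname{sgn}(y)\mathbf1_{\{|y|>1\}}$. Let $\pi$ be the probability density on $\mathbb R$ proportional to
$$\exp\Big(-y^2/2+\int_0^y\mathbf1_{[-1,1]}\Big).$$
Then $0<\int\beta\pi<1$. Set $M=(\int\beta\pi)^{-1}$ and define $\psi$ by
$$\psi(0)=0,\qquad\psi'(y)=\frac1{\pi(y)}\int_{-\infty}^y(M\beta-1)\pi.$$
The integrand has total integral zero, so Gaussian tail bounds show that $\psi'$ is bounded. The function $\psi$ is $C^1$ and piecewise $C^2$, and
$$\psi''+(-y+\mathbf1_{\{|y|\le1\}})\psi'=M\beta-1\qquad(y\ne\pm1). \tag{18}$$

We shall choose indices $n_1<n_2<\cdots$. Write $y_j=z_{n_j}$, let $\epsilon_j$ be the $n_j$-th unit vector of $\ell^2$, and put $\chi_k=\mathbf1_{\{|y_1|,\dots,|y_k|\le1\}}$. Define
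$$u^k=M\sum_{j<k}\chi_j\beta(y_{j+1})\epsilon_j+\chi_k\epsilon_k,\qquad u=M\sum_{j\ge1}\chi_j\beta(y_{j+1})\epsilon_j.$$
In each expression at most one term is nonzero. All these drifts are therefore bounded by $M$. Also $u^k=u$ on $\{\chi_k=0\}$, so $u^k\to u$ $\nu$-a.e.

Start (16) at zero. With drift $u^k$, the vector $\bar y=(y_1,\dots,y_k)$ solves a closed finite-dimensional system. Its law is unique by Girsanov's theorem.

**Claim.** *Fix $n_1,\dots,n_k$. As $\lambda=\lambda_{n_{k+1}}\to\infty$, the law of $\bar y$ on $C([0,1];\mathbb R^k)$ under $u^{k+1}$ converges to its law under $u^k$.*

*Proof.* Under $u^{k+1}$, the coordinate $y=y_{k+1}$ satisfies
$$dy=\lambda(-y+\chi_k\mathbf1_{\{|y|\le1\}})dt+\sqrt{2\lambda}\,dW^{n_{k+1}}.$$
Its second moments are bounded uniformly in $t$ and $\lambda$. The equation for $\bar y$ differs from that under $u^k$ only by the term $\lambda_{n_k}\chi_k(M\beta(y)-1)dt$ in the last coordinate.

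For $\eta\in C_c^\infty((-1,1)^k)$, apply Itô's formula to $\lambda^{-1}\eta(\bar y)\psi(y)$. By (18) and the boundedness of $\psi'$,
$$\mathbb E\Big|\int_0^t\eta(\bar y_s)(M\beta(y_s)-1)\,ds\Big|=O(\lambda^{-1/2})\qquad(t\le1). \tag{19}$$

By Girsanov's theorem, the law of $\bar y$ has a density with respect to the $k$-dimensional OU path law, bounded in $L^2$ uniformly in $\lambda$. We can therefore make $\mathbb E\int_0^1|\chi_k-\eta|(\bar y_s)ds$ uniformly small. So the integral in (19), with $\chi_k$ in place of $\eta$, also tends to zero in $L^1$.

The density bound also gives tightness, and shows that every limit law is absolutely continuous with respect to the OU path law. The drift $u^k$ is continuous outside finitely many hyperplanes, so its time integrals are a.s. continuous functionals of the limit path. Passing to the limit jointly with the driving Brownian motions shows that every limit solves the system for $u^k$. Uniqueness for that system proves the claim. ∎

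Let $m_k=\mathbb Ey_1(1)$ under $u^k$. Then
$$m_1=\lambda_{n_1}\int_0^1e^{-\lambda_{n_1}(1-s)}\,\mathbb P(|y_1(s)|\le1)\,ds>0.$$
In all these systems, $y_1(1)$ is within $M$ of a Gaussian variable with a fixed law. Convergence in law therefore implies convergence of its mean. By the claim, we can choose the indices successively so that $m_k>m_1/2$ for every $k$.

Lemma 8 now gives a solution $X$ from zero, with drift $B=J^{-1}u$, for which $\mathbb Ey_1(1)\ge m_1/2$. The map $B$ is odd, so $-X$ is also a solution from zero, driven by $-W$. Their laws differ. ∎

## 7. Proof of Theorem 4

Here $Q=I$, and the OU process has continuous paths in $H$ [IMMTZ]. Since $\int_0^\infty s(e^s-1)^{-1}ds=\pi^2/6$, formula (15) gives
$$\mathcal U=(-A)^{1/2}H,\qquad\|(-A)^{1/2}z\|_\tau\le|z|.$$
The assertion about bounded Borel $\Phi$ is thus Theorem 3(c).

Let $\Phi$ be continuous, and let $\Pi_n$ project onto the first $n$ eigenvectors of $A$. The open sets
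$$O_n=\{x:\ |\Phi(x)|<n,\ |(I-\Pi_n)\Phi(x)|<1/200\}$$
increase to $H$. The range of $\Phi_n=\mathbf1_{O_n}\Phi$ lies within $1/200$ of a compact set, so $\kappa((-A)^{1/2}\Phi_n)\le1/200$. By Theorem 2(b), equation (3) with $\Phi_n$ is well posed.

By Itô's formula and Lévy's characterization, this equation is equivalent to the martingale problem for
$$\mathcal L_n\phi=\sum_k\Big(\tfrac12\partial_k^2\phi+\big(-\lambda_kx_k+\lambda_k^{1/2}\langle\Phi_n(x),e_k\rangle\big)\partial_k\phi\Big).$$
The test functions are $C_c^2$ functions of finitely many coordinates, so each $\mathcal L_n\phi$ is bounded and Borel.

We use the following localization theorem [EK, Chapter 4, Theorem 6.1]. On a complete separable metric space, suppose that the martingale problem for an operator from bounded continuous functions to bounded Borel functions is well posed. Then, for each initial law and each open set, the problem stopped on leaving that set has a unique solution.

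Let $X$ be a continuous solution of (3), and let $\tau_n$ be its exit time from $O_n$. The process $X_{\cdot\wedge\tau_n}$ solves the stopped problem for $\mathcal L_n$, so its law is determined. For every $T$, the compact set $X([0,T])$ lies in some $O_n$. Hence $\tau_n\uparrow\infty$ a.s., and the law of $X$ is determined.

Finally, let $\nu(E)=0$ and $t>0$. Theorem 2(b) for $\Phi_n$ gives $\mathbb P(X_t\in E,\ t<\tau_n)=0$. Letting $n\to\infty$ proves absolute continuity. ∎
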